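\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\va}{\vc{a}}
\newcommand{\vuB}{\vc{u}_B}
\newcommand{\vtB}{\vt_B}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intO}[1]{\int_\Omega #1 \,\mathrm{d}x}

\begin{document}

\title{A short proof of conditional regularity for the Navier--Stokes--Fourier
system with Dirichlet boundary conditions}
\author{Claude}
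\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basari\'c, Feireisl, and Mizerov\'a proved that a strong solution of the
Navier--Stokes--Fourier system with prescribed boundary temperature and tangential
boundary velocity can be continued for as long as it is bounded. We give a short proof of
this theorem. It consists of three linear Gronwall inequalities, and the only regularity
theory it needs is the global Sobolev estimates for the stationary Lam\'e and Laplace
equations.
\end{abstract}

\section{Introduction}

A viscous, heat conducting gas that starts from a smooth state stays smooth for a short
time. Nash \cite{Nash} suggested that smoothness should persist until a gross singularity
appears, such as an infinite value of the density or of the temperature. Statements of
this kind, in which a low order norm rules out a blow up, are called conditional
regularity results.

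The density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$ of the gas
obey the \emph{Navier--Stokes--Fourier system}:
\begin{mdframed}
\begin{align}
\partial_t \vr + \Div(\vr\vu) &= 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \Grad p
  &= \Div\mathbb{S}(\Ds\vu) + \vr\vc{f}, \label{i2}\\
c_v\big(\partial_t(\vr\vt) + \Div(\vr\vt\vu)\big) - \kappa\Del\vt
  &= \mathbb{S}(\Ds\vu):\Ds\vu - p\Div\vu. \label{i3}
\end{align}
\end{mdframed}
Here $\vc{f}=\vc{f}(x)$ is a given force, $\Ds\vu=\frac12(\Grad\vu+\Grad^t\vu)$, and
\begin{equation}\label{i4}
p=\vr\vt,\qquad
\mathbb{S}(\Ds\vu)=2\mu\Big(\Ds\vu-\frac13\Div\vu\,\mathbb{I}\Big)+\eta\Div\vu\,\mathbb{I},
\end{equation}
with constants $\mu,\kappa,c_v>0$ and $\eta\ge0$.

Many blow up criteria are available for the Cauchy problem and for a thermally insulated
container at rest, see Sun, Wang, and Zhang \cite{SWZ2}, Huang and Li \cite{HL}, and
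Feireisl, Wen, and Zhu \cite{FWZ}. Fang, Zi, and Zhang \cite{FZZ} treated homogeneous
Dirichlet conditions in the plane. This note concerns a gas in a bounded domain
$\Omega\subset R^3$ that is driven through an impermeable wall:
\begin{mdframed}
\begin{gather}
\vt|_{\partial\Omega}=\vtB(x),\qquad \vu|_{\partial\Omega}=\vuB(x),\qquad
\vuB\cdot\vc{n}=0, \label{i5}\\
(\vr,\vt,\vu)(0,\cdot)=(\vr_0,\vt_0,\vu_0). \label{i6}
\end{gather}
\end{mdframed}
Basari\'c, Feireisl, and Mizerov\'a \cite{BFM} showed that a strong solution of this
problem can break down only by becoming unbounded. Their proof starts from the ballistic
energy balance and three coupled estimates for material derivatives. It then invokes the
density estimate of Sun, Wang, and Zhang \cite{SWZ1,SWZ2}, which rests on the $BMO$ theory
of the Lam\'e system; H\"older and $L^p$--$L^q$ parabolic regularity, following \cite{FS};
and the higher order estimates of \cite{FNS}. Abbatiello, Basari\'c, and Chaudhuri
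\cite{ABC} extended the result to general equations of state. They do without the
ballistic energy, but keep the three estimates and the $L^p$--$L^q$ theory. The extension
to mixed boundary conditions in \cite{ABCF} builds on the same estimates. For inflow
boundaries, Cheng, Kwon, and Su \cite{CKS} give a criterion involving
$\|\Grad\vu\|_{L^1(L^\infty)}$.

We prove the theorem of \cite{BFM}, including its quantitative form, by a shorter route.
There are three simplifications.
\begin{itemize}
\item At each fixed time, the acceleration controls the velocity gradient. We use this in
place of both the energy balance and the first of the three estimates. In the second, one
identity for the full stress replaces the term by term integrations by parts.
\item The logarithmic bound on $\|\Grad\vu\|_{L^\infty}$ is derived in a few lines from the
global $W^{1,6}$ and $W^{2,6}$ estimates for the Lam\'e system. No $BMO$ theory is needed.
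\item Once $\Grad\vr$ is bounded in $L^6$, the $W^{3,2}$ norms of all unknowns are
controlled by a single linear Gronwall inequality. The parabolic H\"older and
$L^p$--$L^q$ theories are not used.
\end{itemize}
Several ideas are borrowed. Differentiating the momentum equation along the flow is due
to Hoff \cite{Hoff}. The splitting of the velocity, the logarithmic bound, and its use for
the density come from \cite{SWZ1}. The treatment of the viscous heating is that of
\cite{FZZ}. The test function $D_t(\vu-\vuB)$ and the interpolation against
$\|\vu\|_{L^\infty}$ are taken from \cite{BFM}, and the energy estimate for the time
differentiated equations is of the kind used in \cite{FNS,BFM}.

Section \ref{M} contains the statements. In Section \ref{e} we bound the velocity gradient
at a fixed time. Sections \ref{g}, \ref{d}, and \ref{f} each contain one of the three
Gronwall arguments.

\section{Strong solutions, main result}\label{M}

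Let $\Omega\subset R^3$ be a bounded domain of class $C^4$. The data are required to
satisfy
\begin{equation}\label{M1}
\begin{gathered}
(\vr_0,\vt_0,\vu_0)\in W^{3,2}(\Omega;R^5),\quad
(\vtB,\vuB)\in W^{\frac72,2}(\partial\Omega;R^4),\quad
\vc{f}\in W^{2,2}(\Omega;R^3),\\
\vuB\cdot\vc{n}=0,\qquad
\delta_0:=\min\Big\{\min_{\overline\Omega}\vr_0,\ \min_{\overline\Omega}\vt_0,\
\min_{\partial\Omega}\vtB\Big\}>0,
\end{gathered}
\end{equation}
and, on $\partial\Omega$, the compatibility conditions
\begin{equation}\label{M2}
\begin{gathered}
\vt_0=\vtB,\qquad \vu_0=\vuB,\qquad
\vr_0\vu_0\cdot\Grad\vu_0+\Grad(\vr_0\vt_0)=\Div\mathbb{S}(\Ds\vu_0)+\vr_0\vc{f},\\
c_v\vr_0\vu_0\cdot\Grad\vt_0-\kappa\Del\vt_0
=\mathbb{S}(\Ds\vu_0):\Ds\vu_0-\vr_0\vt_0\Div\vu_0 .
\end{gathered}
\end{equation}
The last two say that $\partial_t\vu$ and $\partial_t\vt$ vanish on $\partial\Omega$ at
$t=0$. We write $\mathcal{D}_0$ for the largest of $1/\delta_0$ and the three norms in
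\eqref{M1}.

\subsection{Local existence}

Our starting point is the theorem of Valli \cite[Theorem A]{Valli}, in the form used in
\cite{BFM}.

\begin{Theorem}[Local existence]\label{TV}
Assume \eqref{M1} and \eqref{M2}. Problem \eqref{i1}--\eqref{i6} has a unique solution on
a maximal interval $[0,T_{\rm max})$ such that
\begin{equation}\label{M3}
(\vr,\vt,\vu)\in C([0,T];W^{3,2}(\Omega;R^5)),\qquad
(\vt,\vu)\in L^2(0,T;W^{4,2}(\Omega;R^4))
\end{equation}
for all $T<T_{\rm max}$. The time $T_{\rm max}$ has a positive lower bound that depends
on the data only through an upper bound for $\mathcal{D}_0$.
\end{Theorem}

\subsection{Blow up criterion, conditional regularity}

We shall prove the following two results of \cite{BFM}.

\begin{mdframed}
\begin{Theorem}[Blow up criterion]\label{MT}
Let $(\vr,\vt,\vu)$ be the solution from Theorem \ref{TV}. If $T_{\rm max}<\infty$, then
\[
\limsup_{t\to T_{\rm max}-}\|(\vr,\vt,\vu)(t,\cdot)\|_{L^\infty(\Omega;R^5)}=\infty .
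\]
\end{Theorem}
\end{mdframed}

\begin{Proposition}[Conditional regularity]\label{PT}
Let $(\vr,\vt,\vu)$ be the solution from Theorem \ref{TV} and let $T<T_{\rm max}$. Suppose
that $|\vr|,|\vt|,|\vu|\le M$ in $[0,T)\times\Omega$. Then $\vr$ and $\vt$ are positive, and
\[
\sup_{t\in[0,T]}\Big(\|(\vr,\vt,\vu)(t,\cdot)\|_{W^{3,2}(\Omega;R^5)}
+\sup_\Omega\frac1{\vr(t,\cdot)}+\sup_\Omega\frac1{\vt(t,\cdot)}\Big)
\le C(T,\mathcal{D}_0,M),
\]
where $C$ is bounded on bounded sets of its arguments.
\end{Proposition}

The proposition implies Theorem \ref{MT}. Indeed, suppose that $T_{\rm max}<\infty$ and
that the solution is bounded. Then the states $(\vr,\vt,\vu)(\tau,\cdot)$,
$\tau<T_{\rm max}$, satisfy \eqref{M1} with a uniform bound on $\mathcal{D}_0$. They satisfy
\eqref{M2} because the boundary data do not depend on time. Restarting at $\tau$ close to
$T_{\rm max}$, we continue the solution beyond $T_{\rm max}$, a contradiction.

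The remaining sections prove Proposition \ref{PT}.

\section{Estimates of the velocity gradient}\label{e}

\subsection{Preliminaries}

The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are denoted by $\|\cdot\|_q$ and
$\|\cdot\|_{k,q}$. Constants $C$ and $1/c$ depend only on $\Omega,\mu,\eta,\kappa,c_v$ and
on upper bounds for $T,\mathcal{D}_0,M$. We extend $\vtB$ and $\vuB$ to functions of $x$
bounded by $C$ in $W^{4,2}(\Omega)\hookrightarrow C^2(\overline\Omega)$. Note also that
$\|\vc{f}\|_\infty\le C$.

Let $L\vc{z}=\Div\mathbb{S}(\Ds\vc{z})=\mu\Del\vc{z}+(\eta+\frac\mu3)\Grad\Div\vc{z}$ be
the Lam\'e operator. Its Dirichlet problem is uniquely solvable, and for
$\vc{z}\in W^{1,2}_0(\Omega;R^3)$ we have the classical estimates
\begin{align}
\|\vc{z}\|_{k+2,q}&\le C\|L\vc{z}\|_{k,q}
  &&\text{for } (k,q)=(0,2),\,(0,6),\,(1,2),\,(2,2), \label{E1}\\
\|\vc{z}\|_{1,6}&\le C\|\phi\|_6 &&\text{if } L\vc{z}=\Grad\phi, \label{E2}
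\end{align}
see \cite{ADN} and \cite[Proposition 2.1]{SWZ1}. Estimate \eqref{E1} also holds for $\Del$.
Besides the Sobolev and Poincar\'e inequalities, we use those of Gagliardo--Nirenberg and
Moser (see \cite{Nir} and \cite[Chapter 13, Section 3]{Tay}):
\begin{align}
\|\phi\|_\infty^2&\le C\|\phi\|_6\|\phi\|_{1,6}, \label{GN}\\
\|\partial_x^\beta\phi\;\partial_x^\gamma\psi\|_2
&\le C\big(\|\phi\|_\infty\|\psi\|_{k,2}+\|\psi\|_\infty\|\phi\|_{k,2}\big),
\qquad |\beta|+|\gamma|\le k. \label{Mo}
\end{align}

Set $D_t=\partial_t+\vu\cdot\Grad$. The field $\vu$ is $C^1$ in $x$ and tangent to
$\partial\Omega$, so its flow consists of diffeomorphisms of $\overline\Omega$. Along this
flow $D_t\vr=-\vr\Div\vu$, whence $\vr>0$. Moreover,
\begin{equation}\label{e1}
\ddt\intO{\phi}=\intO{(D_t\phi+\phi\Div\vu)},\qquad
\ddt\intO{\vr\phi}=\intO{\vr D_t\phi}.
\end{equation}
We introduce
\[
\va=D_t(\vu-\vuB),\quad \vc{b}=\vc{f}-\vu\cdot\Grad\vuB,\quad
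\mathbb{T}=\mathbb{S}(\Ds\vu)-p\mathbb{I},\quad Q=\mathbb{S}(\Ds\vu):\Ds\vu\ge0 .
\]
Then $|\vc{b}|\le C$, and \eqref{i2}, \eqref{i3} become
\begin{align}
\vr\va&=\Div\mathbb{T}+\vr\vc{b}, \label{mom}\\
c_v\vr D_t\vt-\kappa\Del\vt&=Q-p\Div\vu. \label{heat}
\end{align}
Since $\vu-\vuB$ vanishes on $\partial\Omega$ and $\vu$ is tangential, $\va$ vanishes on
$\partial\Omega$. By \eqref{M3} and the equations, $\partial_t\vr\in C([0,T];W^{2,2})$, and
\[
\partial_t\vu,\ \partial_t\vt,\ \va\ \in\
C([0,T];W^{1,2}_0)\cap L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2).
\]
This regularity justifies the computations below. Differential inequalities are understood
for a.e.\ $t\in(0,T)$.

\subsection{Velocity decomposition}

At a fixed time, \eqref{mom} is the elliptic system
\begin{equation}\label{e2}
L(\vu-\vuB)=\Grad p+\vc{g},\qquad
\vc{g}=\vr(\va-\vc{b})-L\vuB,\qquad |\vc{g}|\le C(1+\vr|\va|).
\end{equation}

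\begin{Lemma}\label{L1}
For every $t\in[0,T]$,
\begin{align}
\|\Grad\vu\|_4^2&\le C\big(1+\|\sqrt\vr\,\va\|_2\big), \label{e3}\\
\|\Grad\vu\|_\infty&\le C\big(\|\va\|_6+\log(e+\|\Grad p\|_6)\big). \label{e4}
\end{align}
\end{Lemma}

\begin{proof}
Write $\vu-\vuB=\vc{v}+\vc{w}$, where $L\vc{v}=\Grad p$, $L\vc{w}=\vc{g}$, and both fields
vanish on $\partial\Omega$. By \eqref{E2}, $\|\vc{v}\|_{1,6}\le C$. Hence $\vc{v}$ is
bounded, and so is $\vc{w}$. Now \eqref{Mo} and \eqref{E1} give
\[
\|\Grad\vc{w}\|_4^2\le C\|\vc{w}\|_\infty\|\vc{w}\|_{2,2}\le C\|\vc{g}\|_2,
\qquad
\|\Grad\vc{w}\|_\infty\le C\|\vc{w}\|_{2,6}\le C\|\vc{g}\|_6 .
\]
This proves \eqref{e3} and reduces \eqref{e4} to a bound on $\Grad\vc{v}$. For the latter we
use the following consequence of \eqref{GN} and \eqref{E1}:
\begin{equation}\label{e5}
\|\Grad\vc{z}\|_\infty^2\le C\|\Grad\vc{z}\|_6\|L\vc{z}\|_6
\qquad\text{if } \vc{z}|_{\partial\Omega}=0 .
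\end{equation}

Fix $x_0\in\Omega$ and a cut-off $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For
$j\ge0$ put $r_j=2^{-j}\operatorname{diam}\Omega$ and $\chi_j(x)=\chi((x-x_0)/r_j)$. Let
$\vc{v}_j$ solve
\[
L\vc{v}_j=\Grad(\chi_jp),\qquad \vc{v}_j|_{\partial\Omega}=0 .
\]
Then $\vc{v}_0=\vc{v}$, and $\|\vc{v}_j\|_{1,6}\le Cr_j^{1/2}$ by \eqref{E2}.

The difference $\vc{d}_j=\vc{v}_j-\vc{v}_{j+1}$ satisfies $L\vc{d}_j=0$ in $\Omega\cap B_j$,
where the ball $B_j=B(x_0,r_{j+1})$ contains the support of $\chi_{j+2}$. Let
$\vc{c}_j=\vc{d}_j(x_0)$ if $B_j\subset\Omega$, and $\vc{c}_j=0$ otherwise. In both cases
$\vc{d}_j-\vc{c}_j$ vanishes at a point of $\overline\Omega\cap B_j$. The embedding
$W^{1,6}\hookrightarrow C^{1/2}$ therefore gives $|\vc{d}_j-\vc{c}_j|\le Cr_j$ in
$\Omega\cap B_j$. The field $\vc{z}_j=\chi_{j+2}(\vc{d}_j-\vc{c}_j)$ vanishes on
$\partial\Omega$, and by the product rule
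\[
\|\Grad\vc{z}_j\|_6\le Cr_j^{1/2},\qquad \|L\vc{z}_j\|_6\le Cr_j^{-1/2}.
\]
Thus $|\Grad\vc{d}_j(x_0)|=|\Grad\vc{z}_j(x_0)|\le C$ by \eqref{e5}.

Finally, let $N$ be the least integer with $2^N\ge(e+\|\Grad p\|_6)^2$. By \eqref{e5} again,
\[
|\Grad\vc{v}_N(x_0)|^2\le Cr_N^{1/2}\big(\|\Grad p\|_6+r_N^{-1/2}\big)\le C .
\]
As $\vc{v}=\vc{d}_0+\dots+\vc{d}_{N-1}+\vc{v}_N$, we get
$|\Grad\vc{v}(x_0)|\le C(N+1)\le C\log(e+\|\Grad p\|_6)$.
\end{proof}

\section{Estimates of the material derivatives}\label{g}

\subsection{Velocity estimates}

Every vector field $\vc{F}$ satisfies the classical transport identity
\begin{equation}\label{g1}
\partial_t\Div\vc{F}+\Div(\vu\Div\vc{F})
=\Div\big(D_t\vc{F}+\vc{F}\Div\vu-\vc{F}\cdot\Grad\vu\big),
\end{equation}
since the two sides differ by $\sum_{j,k}\partial_{x_j}\partial_{x_k}(u_jF_k-u_kF_j)=0$.
Apply the operator $\phi\mapsto\partial_t\phi+\Div(\phi\vu)$ to each component of
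\eqref{mom}. It takes $\vr\phi$ to $\vr D_t\phi$, and its action on the rows of
$\mathbb{T}$ is given by \eqref{g1}. The chain rule shows that
\begin{equation}\label{g2}
\begin{gathered}
|D_t\Grad\vu-\Grad\va|\le C(1+|\Grad\vu|^2),\qquad D_tp=\vr D_t\vt-p\Div\vu,\\
|D_t\vc{b}|\le C(1+|\Grad\vc{f}|+|\va|).
\end{gathered}
\end{equation}
As $|\mathbb{T}|\le C(1+|\Grad\vu|)$, the resulting equation has the form
\[
\vr D_t\va-L\va=\Div\mathbb{K}+\vr D_t\vc{b},\qquad
|\mathbb{K}|\le C\big(1+|\Grad\vu|^2+\vr|D_t\vt|\big).
\]
We multiply it by $\va$ and integrate over $\Omega$. With the abbreviation
$A=\|\sqrt\vr\,\va\|_2$, inequality \eqref{e3} reads $\|\Grad\vu\|_4^4\le C(1+A^2)$.
Therefore \eqref{e1} and Young's inequality yield
\begin{equation}\label{g3}
\ddt A^2+\mu\|\Grad\va\|_2^2\le C_1\|\sqrt\vr D_t\vt\|_2^2+C(1+A^2).
\end{equation}

\subsection{Temperature estimates}

We multiply \eqref{heat} by $\partial_t\vt=D_t\vt-\vu\cdot\Grad\vt$, which vanishes on
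$\partial\Omega$. The integral of $QD_t\vt$ is rewritten by means of \eqref{e1} with
$\phi=\vt Q$. This gives
\begin{align*}
&\ddt\intO{\Big(\frac\kappa2|\Grad\vt|^2-\vt Q\Big)}+c_v\|\sqrt\vr D_t\vt\|_2^2
=\intO{\vr D_t\vt\,\big(c_v\vu\cdot\Grad\vt-\vt\Div\vu\big)}\\
&\qquad-\intO{(Q-p\Div\vu)\,\vu\cdot\Grad\vt}-\intO{\vt\,(D_tQ+Q\Div\vu)} .
\end{align*}
Since $Q$ is a quadratic form in $\Grad\vu$, \eqref{g2} implies
$|D_tQ|\le C(1+|\Grad\vu|^3+|\Grad\vu||\Grad\va|)$. By Young's inequality and \eqref{e3},
\begin{equation}\label{g4}
\ddt\intO{\big(\kappa|\Grad\vt|^2-2\vt Q\big)}+c_v\|\sqrt\vr D_t\vt\|_2^2
\le C\|\Grad\vu\|_2\|\Grad\va\|_2+C\big(1+A^2+\|\Grad\vt\|_2^2\big).
\end{equation}

\subsection{The first Gronwall argument}

Let $K=(1+C_1)/c_v$. By \eqref{e3}, $\intO{|\vt|Q}\le C(1+A)$, which is only linear in $A$.
We can therefore fix a constant $K_0\le C$ such that
\[
Y:=K_0+A^2+K\intO{\big(\kappa|\Grad\vt|^2-2\vt Q\big)}
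\ \ge\ 1+\frac12A^2+K\kappa\|\Grad\vt\|_2^2 .
\]
Adding $K$ times \eqref{g4} to \eqref{g3}, and using $\|\Grad\vu\|_2^2\le CY$, we find
\[
\ddt Y+\frac\mu2\|\Grad\va\|_2^2+\|\sqrt\vr D_t\vt\|_2^2\le CY .
\]
Equation \eqref{mom} at $t=0$ shows that $Y(0)\le C$. Gronwall's lemma and \eqref{e3} give
\begin{equation}\label{g5}
\|\sqrt\vr\,\va\|_2+\|\Grad\vt\|_2+\|\Grad\vu\|_4\le C,\qquad
\int_0^Th^2\,\mathrm{d}t\le C,
\end{equation}
where
\[
h=h(t):=1+\|\Grad\va\|_2+\|\sqrt\vr D_t\vt\|_2 .
\]
Poincar\'e's inequality, and \eqref{E1} applied to \eqref{heat}, show in addition that
\begin{equation}\label{g6}
\|\va\|_6+\|\vt\|_{2,2}\le Ch .
\end{equation}

\section{Estimates of the derivatives of the density}\label{d}

For $(k,q)=(1,6)$ and $(k,q)=(3,2)$, the equation of continuity yields the usual transport
estimate
\begin{equation}\label{d1}
\ddt\|\vr\|_{k,q}\le C\big(\|\Grad\vu\|_\infty\|\vr\|_{k,q}+\|\vu\|_{k+1,q}\big).
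\end{equation}
Indeed, for $|\alpha|\le k$, the function $D_t\partial_x^\alpha\vr$ is a linear combination
of products $\partial_x^\beta\vr\;\partial_x^\gamma\Grad\vu$ with
$|\beta|+|\gamma|=|\alpha|$. Their $L^q$ norms are bounded by the right-hand side of
\eqref{d1}. This is obvious for $k=1$ and follows from \eqref{Mo} for $k=3$. It remains to
use \eqref{e1} with $\phi=|\partial_x^\alpha\vr|^q$, which for $|\alpha|=3$ is justified by
integration along the flow.

Put $R=e+\|\vr\|_{1,6}$. By \eqref{g6}, $\|\Grad p\|_6\le C(R+h)$. Hence \eqref{E1},
\eqref{e2}, and \eqref{e4} give
\[
\|\vu\|_{2,6}\le C(R+h),\qquad \|\Grad\vu\|_\infty\le C(h+\log R).
\]
Inserting these bounds in \eqref{d1} and dividing by $R$, we obtain the second linear
inequality,
\[
\ddt\log R\le C(h+\log R).
\]
Thus $R\le C$. By \eqref{g5}, $\Grad p$ and $\vc{g}$ are now bounded in $L^2(\Omega)$, so
that \eqref{E1} bounds $\vu$ in $W^{2,2}(\Omega)$. Altogether,
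\begin{equation}\label{d2}
\|\vr\|_{1,6}+\|\vu\|_{2,2}\le C,\qquad
\|\Grad\vu\|_\infty+\|p\|_{1,6}+\|\vt\|_{2,2}\le Ch .
\end{equation}

\subsection{Positivity of the density and temperature}

By \eqref{g5} and \eqref{d2}, $I(t):=\int_0^t\|\Div\vu\|_\infty\,\mathrm{d}s\le C$.
Integration along the flow gives $\vr\ge\delta_0e^{-I}$. For the temperature, let
$m=\delta_0e^{-I/c_v}$. Since $Q\ge0$, \eqref{heat} implies
\[
c_v\vr D_t(m-\vt)-\kappa\Del(m-\vt)\le-\vr(m-\vt)\Div\vu .
\]
The function $\phi=(m-\vt)^+$ vanishes initially and on $\partial\Omega$. Testing with it,
we get $c_v\ddt\|\sqrt\vr\,\phi\|_2^2\le2\|\Div\vu\|_\infty\|\sqrt\vr\,\phi\|_2^2$, so
$\phi=0$. Consequently,
\begin{equation}\label{d3}
\vr\ge c>0,\qquad \vt\ge c>0\qquad\text{in }[0,T]\times\Omega .
\end{equation}

\section{Final estimates}\label{f}

We now treat the velocity and the temperature together. With $U=(\vu,\vt)$,
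$V=\partial_tU$, and $\mathcal{L}U=(L\vu,\frac\kappa{c_v}\Del\vt)$, equations \eqref{mom},
\eqref{heat} read
\begin{equation}\label{f1}
\vr V-\mathcal{L}U=F,\qquad
F=-\vr\vu\cdot\Grad U+\Big(\vr\vc{f}-\Grad p,\ \frac1{c_v}(Q-p\Div\vu)\Big).
\end{equation}
Define
\[
E=\mu\|\Grad\partial_t\vu\|_2^2+\Big(\eta+\frac\mu3\Big)\|\Div\partial_t\vu\|_2^2
+\frac\kappa{c_v}\|\Grad\partial_t\vt\|_2^2,\qquad
Z=\big(1+\|\vr\|_{3,2}^2+E\big)^{1/2}.
\]
As $V$ vanishes on $\partial\Omega$, we have $\|V\|_{1,2}\le CZ$. The data bound $Z(0)$
through \eqref{f1}.

\subsection{Space derivatives}

We use the product estimate $\|\phi\psi\|_{1,2}\le C\|\phi\|_{1,6}\|\psi\|_{1,2}$, in which,
by \eqref{d2}, the factors $\phi=\vr$ and $\phi=\vu$ cost only a constant. In particular,
$\|\va\|_{1,2}\le\|V\|_{1,2}+C$. Since also $\|D_t\vt\|_2\le\|V\|_2+C$ by \eqref{g5}, we have
$h\le CZ$. Next, by \eqref{d2} and \eqref{Mo},
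\begin{align*}
\|\vr V\|_{1,2}+\|\vr\vu\cdot\Grad U\|_{1,2}+\|\vr\vc{f}\|_{1,2}&\le C(Z+h),\\
\|\Grad p\|_{1,2}\le C\big(\|\vr\|_{2,2}+\|\vt\|_{2,2}\big)&\le C(Z+h),\\
\|Q\|_{1,2}+\|p\Div\vu\|_{1,2}
\le C\big(\|\Grad\vu\|_\infty+\|p\|_{1,6}\big)\|\vu\|_{2,2}&\le Ch .
\end{align*}
Applying \eqref{E1} to \eqref{f1}, and then \eqref{Mo} to $p=\vr\vt$, we obtain
\begin{equation}\label{f2}
\|U\|_{3,2}+\|p\|_{3,2}\le CZ .
\end{equation}

One more derivative of $\vu$ is needed in \eqref{d1}. The field
$\vc{z}=\va-\vc{b}=\partial_t\vu+\vu\cdot\Grad\vu-\vc{f}$ satisfies $\|\vc{z}\|_3\le Ch$ by
\eqref{g6}. As $W^{2,2}(\Omega)$ is an algebra, \eqref{d2} and \eqref{f2} give
$\|\vc{z}\|_{2,2}\le\|V\|_{2,2}+CZ$. Hence
\[
\|\vr\vc{z}\|_{2,2}
\le C\big(\|\vc{z}\|_{2,2}+\|\Grad\vr\|_6\|\vc{z}\|_{1,3}+\|\Grad^2\vr\|_6\|\vc{z}\|_3\big)
\le C\big(\|V\|_{2,2}+hZ\big).
\]
By \eqref{E1}, \eqref{e2}, and \eqref{f2}, the same bound holds for $\|\vu\|_{4,2}$. Thus
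\eqref{d1} with $(k,q)=(3,2)$ yields
\begin{equation}\label{f3}
\ddt\|\vr\|_{3,2}^2\le CZ\big(\|V\|_{2,2}+hZ\big).
\end{equation}

\subsection{Time derivatives}

Differentiating \eqref{f1} in time, we get
\[
\vr\,\partial_tV-\mathcal{L}V=G,\qquad G=\partial_tF-V\partial_t\vr .
\]
The product rule and the bound $|\partial_t\vr|\le C(|\Grad\vr|+|\Grad\vu|)$ show that
\[
|G|\le C\Big[\big(|\partial_t\vr|+|V|\big)\big(1+|\Grad\vr|+|\Grad U|\big)
+|\Grad\partial_t\vr|+\big(1+|\Grad\vu|\big)|\Grad V|\Big].
\]
By \eqref{d2}, we have $\|\partial_t\vr\|_{1,2}\le C\|\vr\vu\|_{2,2}\le CZ$. So the two
factors of the first product are bounded by $CZ$ in $L^6$ and by $Ch$ in $L^3$,
respectively. Using $\|\Grad\vu\|_\infty\le Ch$ in the last term, we find
$\|G\|_2\le ChZ$. We multiply the equation by $-\mathcal{L}V/\vr$ and integrate over
$\Omega$. In view of \eqref{E1} and \eqref{d3},
\begin{equation}\label{f4}
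\ddt E+c\|V\|_{2,2}^2\le\ddt E+\intO{\frac{|\mathcal{L}V|^2}{\vr}}
\le\intO{\frac{|G|^2}{\vr}}\le Ch^2Z^2 .
\end{equation}

Adding \eqref{f3} and \eqref{f4}, and absorbing $\|V\|_{2,2}$ by Young's inequality, we
arrive at the third linear inequality,
\[
\ddt Z^2\le Ch^2Z^2 .
\]
Since $\int_0^Th^2\,\mathrm{d}t\le C$, it follows that $Z\le C$ on $[0,T]$. Together with
\eqref{f2} and \eqref{d3}, this proves Proposition \ref{PT}, and with it
Theorem \ref{MT}. \qed

\begin{thebibliography}{99}

\bibitem{ABC} A.~Abbatiello, D.~Basari\'c, and N.~Chaudhuri.
On a blow-up criterion for the Navier--Stokes--Fourier system under general equations of
state. arXiv:2310.12230, 2023.

\bibitem{ABCF} A.~Abbatiello, D.~Basari\'c, N.~Chaudhuri, and E.~Feireisl.
Local existence and conditional regularity for the Navier--Stokes--Fourier system driven by
inhomogeneous boundary conditions. arXiv:2409.13459, 2024.

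\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions II.
\emph{Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{BFM} D.~Basari\'c, E.~Feireisl, and H.~Mizerov\'a.
Conditional regularity for the Navier--Stokes--Fourier system with Dirichlet boundary
conditions. \emph{J. Differential Equations}, 365:359--378, 2023.

\bibitem{CKS} C.~H.~A.~Cheng, Y.-S.~Kwon, and C.-F.~Su.
Blow-up criterion to the compressible full Navier--Stokes equations with inflow--outflow
boundary conditions. arXiv:2609.14727, 2026.

\bibitem{FZZ} D.~Fang, R.~Zi, and T.~Zhang.
A blow-up criterion for two dimensional compressible viscous heat-conductive flows.
arXiv:1107.4663, 2011.

\bibitem{FNS} E.~Feireisl, A.~Novotn\'y, and Y.~Sun.
A regularity criterion for the weak solutions to the Navier--Stokes--Fourier system.
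\emph{Arch. Ration. Mech. Anal.}, 212:219--239, 2014.

\bibitem{FS} E.~Feireisl and Y.~Sun.
Conditional regularity of very weak solutions to the Navier--Stokes--Fourier system.
Preprint 42-2014, Institute of Mathematics, Prague, 2014.

\bibitem{FWZ} E.~Feireisl, H.~Wen, and C.~Zhu.
On Nash's conjecture for models of viscous, compressible, and heat conducting fluids.
\emph{Math. Ann.}, 390, 2024.

\bibitem{Hoff} D.~Hoff.
Global solutions of the Navier--Stokes equations for multidimensional compressible flow with
discontinuous initial data. \emph{J. Differential Equations}, 120:215--254, 1995.

\bibitem{HL} X.~Huang and J.~Li.
Serrin-type blowup criterion for viscous, compressible, and heat conducting Navier--Stokes
and magnetohydrodynamic flows. \emph{Comm. Math. Phys.}, 324:147--171, 2013.

\bibitem{Nash} J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

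\bibitem{Nir} L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{SWZ1} Y.~Sun, C.~Wang, and Z.~Zhang.
A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations.
\emph{J. Math. Pures Appl.}, 95:36--47, 2011.

\bibitem{SWZ2} Y.~Sun, C.~Wang, and Z.~Zhang.
A Beale--Kato--Majda criterion for three dimensional compressible viscous heat-conductive
flows. \emph{Arch. Ration. Mech. Anal.}, 201:727--742, 2011.

\bibitem{Tay} M.~E.~Taylor.
\emph{Partial Differential Equations III: Nonlinear Equations}. Springer, 2nd edition, 2011.

\bibitem{Valli} A.~Valli.
An existence theorem for compressible viscous fluids.
\emph{Ann. Mat. Pura Appl. (4)}, 130:197--213, 1982. Correction: 132:399--400, 1982.

\end{thebibliography}

\end{document}
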